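\documentclass[10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\op{\mathrm{op}}
\def\Elab{\mathcal{E}_{\mathrm{lab}}}
\def\Erec{\mathcal{E}_{\mathrm{rec}}}

\title{Global convergence of contrastive divergence\\ in modular restricted Boltzmann machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the supervised training, by one-step contrastive divergence, of $L$ restricted Boltzmann machines whose hidden layers inhibit one another with strength $\lambda$. Agliari, Lepre and Roscani proved that the class-wise empirical means of the examples are an approximate fixed point of the averaged update, and observed numerically that they attract the dynamics. We prove a non-asymptotic convergence theorem for the stochastic algorithm itself, run on a fixed training set from arbitrary initial weights, with a number of classes up to a small multiple of the layer size. It holds for a single machine, for every $L$ when $\lambda(L-1)<1/2$, and for any value of $\lambda(L-1)<1$ when $L$ is large. At low temperature the time-averaged weights approach the \emph{sign} of the empirical mean. The error of this estimator is exponentially small in the inverse dataset entropy $1/\rho$, whereas that of the mean is of order $\sqrt\rho$. Finally, we show that learning has two time scales. The training errors decay in a time independent of the inverse temperature $\beta$, while the weights relax in a time of order $e^{2\beta(1-\lambda(L-1))}$, and this exponent is sharp.
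\end{abstract}

\section{Introduction}

Statistical mechanics describes in detail what a neural network can do once its couplings are given, and says much less about whether a learning rule will find those couplings. The Hopfield model (HM) \cite{hopfield,ags} and the restricted Boltzmann machine (RBM) offer a setting in which the two questions can be joined. Integrating out the Gaussian hidden layer of an RBM yields an HM whose patterns are the RBM weights \cite{barra}. When only noisy, labelled examples of the patterns are available, the supervised Hebb rule stores their class-wise means \cite{alemanno}. These means are asymptotically stationary \cite{leonelli} under one-step contrastive divergence (CD-1) \cite{hinton}.

The same programme has been pursued for networks of several HMs with anti-Hebbian mutual couplings, which can split a mixture into its components \cite{networks,noises}. Agliari, Lepre and Roscani \cite{ALR} studied the training of the dual modular RBM. Their main theorem bounds one CD-1 update, taken at the empirical means and averaged also over the generation of the examples. A small update at one point does not imply that the point is reached, and their evidence for attraction is numerical. The general theory does not supply it. CD-1 is not a gradient method \cite{sutskever}, and although stochastic approximation gives abstract criteria \cite{yuille}, the rates of \cite{jiang,glaser} require data drawn from the model, a compact parameter set and a sufficiently long chain. Recent analyses of RBM training \cite{xu,khoo} concern message passing and gradient methods.

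In this work we prove that CD-1 trains the modular RBM from every initial condition, identify the weights it approaches, and determine how long it takes to approach them. The argument splits the update into a perceptron rule and a least-mean-squares rule. Each is classically analysed through the squared distance to a reference solution \cite{novikoff,clw}, and our reference is the pseudo-inverse of associative memory theory \cite{personnaz,kanter}. The new point is an inequality controlling the interference between the two rules, each of which changes the problem seen by the other.

The paper is organised as follows. Section~\ref{sec:model} recalls the machine and the dataset. Section~\ref{sec:results} rewrites the learning rule, states the convergence theorem, and derives its consequences for the attractor and the relaxation time. Section~\ref{sec:concl} lists what remains open. All proofs are in Appendix~\ref{app}.

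\section{The Model}\label{sec:model}

We use the setting of \cite{ALR}. Module $a=1,\dots,L$ has visible neurons $\bm\sigma^a\in\{-1,+1\}^N$, hidden neurons $\bm z^a\in\mathbb R^K$ and weights $W^a=(w_i^{\mu,a})\in\mathbb R^{N\times K}$, with $K\ge L$. The Gibbs measure at inverse temperature $\beta$ is defined by the energy
\begin{equation}
\mathcal H=-\frac1{\sqrt N}\sum_a(\bm\sigma^a)^\top W^a\bm z^a+\frac12\sum_{a,b}(g^{-1})_{ab}\,\bm z^a\cdot\bm z^b ,
\end{equation}
where $g_{aa}=1$ and $g_{ab}=-\lambda\le0$ for $a\ne b$. We set $\lambda=0$ if $L=1$, and write
\[
\Lambda:=\lambda(L-1)<1,\qquad \alpha:=K/N .
\]
The eigenvalues of $g$ lie in $[1-\Lambda,1+\lambda]\subset(0,2)$. For $L$-tuples of vectors in $\mathbb R^K$ we put $(g\bm v)^a:=\sum_bg_{ab}\bm v^b$, $(\bm v,\bm v')_g:=\sum_a\bm v^a\cdot(g\bm v')^a$ and $\|\bm v\|_g^2:=(\bm v,\bm v)_g$. Weights $W=(W^1,\dots,W^L)$ are measured per entry,
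\[
\|W\|_j^j:=\frac1{NKL}\sum_{i,\mu,a}|w_i^{\mu,a}|^j,\qquad j=1,2,
\]
a single $N\times K$ matrix being identified with $L$ copies of itself.

The archetypes $\xi_i^\mu$ are independent uniform signs. Each has $M$ examples $\eta_i^{\mu,m}=\xi_i^\mu\chi_i^{\mu,m}$, where the $\chi$'s are independent signs of mean $r\in(0,1]$. The dataset entropy and the empirical means are
\begin{equation}
\rho:=\frac{1-r^2}{Mr^2},\qquad \bar\eta_i^\mu:=\frac1{rM}\sum_{m=1}^M\eta_i^{\mu,m}.
\end{equation}
We shall also need the \emph{majority patterns}
\begin{equation}
X_{i\mu}:=\mathrm{sign}\Bigl(\sum_{m=1}^{M'}\eta_i^{\mu,m}\Bigr),
\end{equation}
where $M'$ is the largest odd integer not exceeding $M$. Thus $X_{i\mu}=\mathrm{sign}(\bar\eta_i^\mu)$ whenever $\bar\eta_i^\mu\ne0$.

The task is the simple classification of \cite{ALR}, in which the modules receive examples of $L$ distinct classes $(\mu_1,\dots,\mu_L)$. We take the training set to be balanced, so that this tuple is uniform among the ordered tuples of distinct labels. With $\bm e^a\in\mathbb R^K$ the $\mu_a$-th coordinate vector, the label of module $a$ is encoded as $\bm z^a=\sqrt N\,\bm y^a$, where $\bm y:=g\bm e$.

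\section{Analytical Results}\label{sec:results}

\subsection{Learning rules}

Fix an odd batch size $B\le M$ and a learning rate $\epsilon$, and put $\kappa:=\epsilon\beta$. In our notation, a step of Algorithm~1 of \cite{ALR} is the following.
\begin{enumerate}
\item Draw the tuple. For each $a$, draw $B$ of the $M$ examples of $\mu_a$ without replacement, and let the cue $\bm s^a$ be their site-wise majority.
\item Set $\bm h^a=W^a\bm y^a$ and draw independent signs $\sigma_i^a$ of mean $\tanh(\beta h_i^a)$.
\item Set $\bm m^a=(W^a)^\top\bm\sigma^a/N$ and $\bm z^a=\sqrt N(g\bm m)^a+\bm\zeta^a$, where the vectors $(\zeta_\mu^1,\dots,\zeta_\mu^L)\sim\mathcal N(0,g/\beta)$ are independent of everything else.
\item Replace $W^a$ by $W^a+\kappa\Delta^a$, with $\Delta^a=\bm s^a(\bm y^a)^\top-\bm\sigma^a(\bm z^a)^\top/\sqrt N$.
\end{enumerate}
Iterating with fresh randomness gives a Markov chain $(W_t)_{t\ge0}$. The symbol $\E$ denotes the average over this randomness \emph{at fixed examples}, and $\E_{\rm data}$ the average over archetypes and examples.

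In terms of the residual $\bm\psi:=\bm e-\bm m$, the update reads
\begin{equation}\label{eq:split}
\Delta^a=\underbrace{(\bm s^a-\bm\sigma^a)(\bm y^a)^\top}_{\text{perceptron}}+\underbrace{\bm\sigma^a\bigl((g\bm\psi)^a\bigr)^\top}_{\text{least mean squares}}-\underbrace{N^{-1/2}\bm\sigma^a(\bm\zeta^a)^\top}_{\text{hidden noise}} .
\end{equation}
The first term teaches the machine to generate a pattern from its label, and the second to read the label back. The corresponding errors, for one step taken at $W$, are
\begin{equation}
\Erec(W):=\frac1{NL}\sum_{i,a}\P\bigl(\sigma_i^a\ne X_{i\mu_a}\bigr),\qquad \Elab(W):=\frac1L\,\E\|\bm\psi\|_g^2 .
\end{equation}
Finally, let $q_{i\mu}$ be the probability, over the batch, that the cue of class $\mu$ differs from $X_{i\mu}$ at site $i$, and let $\bar q$ be its average over $i$ and $\mu$. By Lemma~\ref{lem:data}, $\E_{\rm data}\,\bar q\le2e^{-Br^2/2}$. Moreover $\bar q=0$ if $B=M$.

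\subsection{Convergence theorem}

The interference between the first two terms of \eqref{eq:split} is governed by a number that depends only on the architecture:
\begin{equation}\label{eq:theta}
\theta:=\min\Bigl\{\frac1{2(1-\Lambda)},\ \frac{1+\lambda}2\|\Sigma\|_\op\Bigr\},\qquad
\Sigma:=2^{-L}\!\!\sum_{\bm x\in\{\pm1\}^L}\frac{\bm x\bm x^\top}{1-\lambda x_1(x_2+\dots+x_L)} .
\end{equation}
We assume $\theta<1$. By Lemma~\ref{lem:range} this holds whenever
\begin{equation}\label{eq:range}
\Lambda<\tfrac12\qquad\text{or}\qquad\Lambda\le1-8e^{-(L-1)/64}.
\end{equation}
It covers the single RBM and the architecture $L=3$, $\lambda=0.2$ trained in \cite{ALR}.

\begin{theorem}\label{thm:main}
Assume $\theta<1$. There are constants $c,C>0$, depending only on $L$ and $\lambda$, with the following property. Let $\beta\ge1$, $\delta\in(0,1)$, $C\sqrt\alpha\le\gamma\le c$ and $0<\kappa\le\gamma/4$, and set
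\[
\mathcal T:=\frac{K(1+\|W_0\|_2^2)}{\kappa T},\qquad
\mathcal F:=\underbrace{\bar q}_{\text{mini-batch}}+\underbrace{\kappa\alpha}_{\text{hidden noise}}+\underbrace{\delta^{-1}e^{-c\gamma^2/\alpha}}_{\text{load}} .
\]
With probability at least $1-\delta-Ce^{-c\gamma^2N}$ over archetypes and examples, for every initial condition $W_0$ and every $T\ge1$,
\begin{equation}\label{eq:fast}
\frac1T\sum_{t<T}\E\bigl[\Elab(W_t)+\gamma\,\Erec(W_t)\bigr]\le C\Bigl[\mathcal T+e^{-2\beta(1-\Lambda-5\gamma)}+\mathcal F\Bigr].
\end{equation}
If moreover $K\ge32L/(1-\Lambda)$, then also
\begin{equation}\label{eq:slow}
\frac1T\sum_{t<T}\E\|W_t-X\|_1\le C\Bigl[\frac1\beta+\gamma+\frac{e^{-K/4}}\delta+e^{2\beta(1-\Lambda)}(\mathcal T+\mathcal F)\Bigr].
\end{equation}
For $\lambda=0$, the condition on $K$ and the term $e^{-K/4}/\delta$ can be dropped.
\end{theorem}

\begin{corollary}\label{cor:limit}
Assume $\theta<1$. For a suitable $C=C(L,\lambda)$, let $\beta,K\ge C$ and $\alpha\beta\le1/C$, and suppose that $B=M$ or $Br^2\ge6\beta$. With probability at least $1-C(e^{-\beta/2}+e^{-K/8})$ over archetypes and examples, for every $W_0$, every $\kappa\le e^{-3\beta}$ and every $T$ with $\mathcal T\le e^{-3\beta}$, the averaged weights $\overline W_T:=T^{-1}\sum_{t<T}W_t$ satisfy
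\[
\E\|\overline W_T-X\|_1\le C\Bigl[\beta^{-1}+\sqrt{\alpha\beta}+e^{-K/8}\Bigr].
\]
The right-hand side vanishes as $\beta,K\to\infty$ with $\alpha\beta\to0$.
\end{corollary}

\begin{corollary}\label{cor:fixed}
On the event of Theorem~\ref{thm:main}, the mean update $W\mapsto\E[\Delta]$ has an exact zero. Every zero satisfies the bounds of the theorem without the time average, and with the terms $\mathcal T$ and $\kappa\alpha$ removed.
\end{corollary}

The bound \eqref{eq:fast} has three contributions. The first is the transient, and is the only place where the initial condition appears. It becomes small once $\kappa T\gg K(1+\|W_0\|_2^2)$, whatever $N$ and $\beta$. The second is the thermal noise on the sites where all $L$ presented patterns agree, at which the inhibition lowers the local field to $1-\Lambda$. The third collects the remaining sources of noise. Its load term is exponentially small in $N/K$, so the theorem applies at small extensive load. The entropy $\rho$ does not appear, since the machine learns $X$ however well $X$ estimates $\bm\xi$.

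\begin{remark}
Theorem~1 of \cite{ALR}, which extends \cite{leonelli}, bounds $\max_{i,\mu,a}|\E_{\rm data}[\E\Delta_{i\mu}^a\mid\bm\xi]|$ at $W=\bar{\bm\eta}$ by terms of order $e^{-\beta(1-\Lambda)}$, $e^{-c_1/\rho}$, $e^{-Br^2/2}$ and $\sqrt{\ln(KLN)/N}$. Theorem~\ref{thm:main} goes further in three ways. It controls the whole stochastic trajectory from every starting point. It holds for the training set actually drawn, with no smallness assumption on $\rho$. It also excludes, by Corollary~\ref{cor:fixed}, any spurious fixed point. In exchange, we measure errors per entry and assume $\theta<1$ and a small load, while the one-step bound of \cite{ALR} is entrywise and holds for every $\Lambda<1$.
\end{remark}

\subsection{The attractor and the relaxation time}

Corollary~\ref{cor:limit} refines the picture suggested by the simulations of \cite{ALR}. For fixed $M$ and $r<1$, the distance $\|\bar{\bm\eta}-X\|_1$ is an average of $NK$ independent copies of $\bigl||\bar\eta_i^\mu|-1\bigr|$, so it tends to a positive constant. With $B=M$, in the limit of the corollary, the weights therefore leave $\bar{\bm\eta}$ even if they start there. This is compatible with \cite{ALR}, whose theorem concerns a single averaged step. The departure is an improvement, because by Lemma~\ref{lem:data}
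\begin{equation}\label{eq:estimators}
\E_{\rm data}\|X-\bm\xi\|_1\le4e^{-(1-r^2)/(2\rho)},\qquad \E_{\rm data}\|\bar{\bm\eta}-\bm\xi\|_1\ge\sqrt{\rho/7},
\end{equation}
the second bound holding when $M(1-r^2)\ge1$.

The transient in \eqref{eq:slow} carries a factor $e^{2\beta(1-\Lambda)}$ that is absent from \eqref{eq:fast}. The next result shows that its exponent cannot be lowered.

\begin{theorem}\label{thm:lower}
In the setting of Theorem~\ref{thm:main}, let $N$ be even. With probability at least $1-\delta-Ce^{-c\gamma^2N}$ there is an initial condition with $\|W_0\|_2\le2$ such that
\[
\E\|W_t-X\|_1\ge\frac\gamma2\qquad\text{whenever}\qquad\frac{\kappa t}K\le\frac{c\,\gamma^2}{e^{-2\beta(1-\Lambda-8\gamma)}+\mathcal F}.
\]
\end{theorem}

Suppose that $\mathcal F\le e^{-2\beta}\gamma$ and that $\beta^{-1}$ and $e^{-K/4}/\delta$ are at most $\gamma$. Measure time in units of $K/\kappa$ steps. From any bounded initial condition, accuracy of order $\gamma$ is reached in time $\gamma^{-1}e^{2\beta(1-\Lambda)}$, while from some of them accuracy $\gamma/2$ takes a time of order at least $\gamma^2e^{2\beta(1-\Lambda-8\gamma)}$. The reason is that, once patterns and labels are reproduced correctly, only rare thermal flips distinguish $X$ from the many other weights that reproduce them. A related slow drift towards large margins occurs in pseudo-likelihood training \cite{damico}.

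\section{Conclusions}\label{sec:concl}

The duality with the HM predicts which weights a supervised RBM should learn, and \cite{ALR} showed that the prediction is nearly stationary. We have shown that CD-1 reaches it from any initial condition, once the empirical mean is replaced by its sign. The training errors become small quickly, and the weights follow on an exponentially longer time scale.

Several questions remain. When $\theta\ge1$ our proof does not apply, and we do not know whether convergence then fails. Our bounds concern time averages, and they localise the exact fixed points without proving uniqueness. We have not optimised the constants, so the admissible load is small. Finally, the hard classification task of \cite{ALR} is not covered, since there the cue is a mixture and the label no longer singles out one pattern for the perceptron term to learn.

\appendix
\section{Proofs}\label{app}

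Throughout, $c$ and $C$ depend only on $L$ and $\lambda$, and $\tau:=(1-\theta)/8\in(0,1/8)$. Given a tuple, we write
\[
x_i^a:=X_{i\mu_a},\qquad k_i^a:=x_i^a(X\bm y^a)_i=1-\lambda\sum_{b\ne a}x_i^ax_i^b\in[1-\Lambda,1+\Lambda],\qquad u_i^a:=x_i^ah_i^a .
\]
With $p(u):=(1+e^{2\beta u})^{-1}$, the probability that $\sigma_i^a\ne x_i^a$ is $p_i^a:=p(u_i^a)$. We put $q_i^a:=q_{i\mu_a}$. Brackets $\langle\cdot\rangle$ denote the uniform average over $i$, $a$ and the tuple, so that $\Erec=\langle p\rangle$ and $\bar q=\langle q\rangle$. We further set
\[
G:=\frac{X^\top X}N,\qquad u_0:=1-\Lambda-4\gamma,\qquad \ell(u):=p(u)\,(u_0-u)_+,\qquad \mathcal L(W):=\langle\ell(u)\rangle .
\]

\begin{definition}\label{def:ref}
A matrix $U\in\mathbb R^{N\times K}$ is a $(\gamma,\nu)$-\emph{reference} if:
\begin{enumerate}
\item[(R1)] $U^\top X=NI$;
\item[(R2)] every row of $U$ has Euclidean norm at most $2\sqrt K$;
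\item[(R3)] $(NK)^{-1}\sum_{i,\mu}(|U_{i\mu}-X_{i\mu}|-\gamma)_+\le\nu$;
\item[(R4)] for some $\Theta\le1-4\tau$, every tuple and all numbers $p_i^a\in[0,1]$, the vectors $v_i^a=p_i^ax_i^a$ satisfy
\[
\bigl\|(U^\top\bm v^a/N)_{a\le L}\bigr\|_g^2\le\frac{2\Theta}N\sum_{i,a}k_i^a(p_i^a)^2 .
\]
\end{enumerate}
\end{definition}

We first treat the randomness of the data, then the dynamics. We use Hoeffding's inequality, $\P(\sum_ja_j\varepsilon_j>v)\le\exp(-v^2/(2\sum_j a_j^2))$ for independent uniform signs $\varepsilon_j$, its analogue for biased signs, and the following result.

\begin{lemma}[{\cite[Theorem 5.39 and Remark 5.40]{vershynin}}]\label{lem:conc}
Let $A$ be an $N\times K$ matrix with i.i.d.\ sub-Gaussian rows of second-moment matrix $S$. There are $c',C'>0$, depending only on the sub-Gaussian norm of a row, such that for $C'\sqrt{K/N}\le v\le1$,
\[
\P\bigl(\|A^\top A/N-S\|_\op>v\bigr)\le2e^{-c'v^2N}.
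\]
\end{lemma}

\begin{lemma}\label{lem:data}
The entries of $X$ are independent uniform signs. Moreover $q_{i\mu}\le1/2$, $\E_{\rm data}\,\bar q\le2e^{-Br^2/2}$, and \eqref{eq:estimators} holds.
\end{lemma}

\begin{proof}
The first claim follows from $X_{i\mu}=\xi_i^\mu\,\mathrm{sign}(\sum_{m\le M'}\chi_i^{\mu,m})$.

At least half of the $M$ examples agree with $X_{i\mu}$, so each dissenting example can be paired with a distinct agreeing one. Exchanging partners maps the batches that vote against $X_{i\mu}$ injectively to batches that vote for it. Hence $q_{i\mu}\le1/2$.

By Hoeffding's inequality, the majority of $n$ examples differs from $\xi_i^\mu$ with probability at most $e^{-nr^2/2}$. Taking $n=B$ and $n=M'\ge B$ gives the bound on $\bar q$. Since $M'r^2\ge(1-r^2)/\rho-1$, it also gives the first bound in \eqref{eq:estimators}.

Finally, $Z=\bar\eta_i^\mu-\xi_i^\mu$ has second moment $\rho$. As $|\chi-r|\le2$, its fourth moment is at most $\rho^2[3+4/(M(1-r^2))]\le7\rho^2$. H\"older's inequality gives $\E_{\rm data}|Z|\ge\rho^{3/2}/(7\rho^2)^{1/2}=\sqrt{\rho/7}$.
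\end{proof}

\begin{lemma}\label{lem:range}
Either condition in \eqref{eq:range} implies $\theta<1$.
\end{lemma}

\begin{proof}
The first case is immediate. In the second, $L-1\ge64\ln8$, so $\lambda<1/100$. Let $k$ be the denominator in \eqref{eq:theta}, with $\bm x$ uniform. Since $\lambda^2(L-1)<1/(L-1)$, Hoeffding's inequality gives $\P(k<3/4)\le e^{-(L-1)/32}$. For a unit vector $\bm v$, the fourth moment of $\bm v\cdot\bm x$ is at most $3$. Splitting according to whether $k<3/4$ and using Cauchy--Schwarz,
\[
\bm v^\top\Sigma\bm v\le\frac43+\frac{\sqrt3\,e^{-(L-1)/64}}{1-\Lambda}\le\frac43+\frac{\sqrt3}8<1.55 .
\]
Thus $\theta<0.8$.
\end{proof}

\begin{lemma}[The pseudo-inverse is a reference]\label{lem:ref}
Let $C\sqrt\alpha\le\gamma\le c$. There is an event $\mathcal G$ of probability at least $1-Ce^{-c\gamma^2N}$ on which $\|G-I\|_\op$ and $\|G^{-1}-I\|_\op$ are at most $\gamma/2$, and $U:=XG^{-1}$ is a $(\gamma,\nu)$-reference. One can take $\Theta=(1+\gamma)^2(\theta+\gamma)$, and $\E_{\rm data}[\nu\mathbf 1_{\mathcal G}]\le e^{-\gamma^2/(64\alpha)}$.
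\end{lemma}

\begin{proof}
For a tuple and a module $a$, let $D=\mathrm{diag}(k_1^a,\dots,k_N^a)$. The rows of $D^{-1/2}X$ are i.i.d., with sub-Gaussian norm bounded in terms of $\Lambda$ alone. Their second-moment matrix is block diagonal. The block of the presented labels is $\Sigma$ up to a permutation, and the other block is $\Sigma_{11}I$. Its norm is therefore $\|\Sigma\|_\op$.

Let $\mathcal G$ be the event that $\|G-I\|_\op\le\gamma/4$ and that $\|X^\top D^{-1}X/N\|_\op\le\|\Sigma\|_\op+\gamma$ for all tuples and modules. There are at most $LK^L\le e^{LK}$ choices, and $\gamma^2N\ge C^2K$. Lemma~\ref{lem:conc} and a union bound thus give the stated probability. On $\mathcal G$ we have $\|G^{-1}-I\|_\op\le\gamma/2$, and (R1) and (R2) follow.

\emph{Property (R3).} Let $\Pi$ be the orthogonal projector onto the span of the columns of $X$ other than $X^\mu$. The column $U^\mu$ lies in the span of $X$, is orthogonal to those columns, and has coefficient $(G^{-1})_{\mu\mu}$ on $X^\mu$. Hence
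\[
U^\mu=(G^{-1})_{\mu\mu}(X^\mu-\Pi X^\mu),\qquad |U_{i\mu}-X_{i\mu}|\le\gamma/2+2|Z|,\quad Z:=(\Pi X^\mu)_i .
\]
On $\mathcal G$, the normalised Gram matrix of the other columns has all eigenvalues at least $1/2$. This last event is independent of $X^\mu$, and on it $\sum_j\Pi_{ij}^2=\Pi_{ii}\le2\alpha$. By Hoeffding's inequality $\P(|Z|>v,\ \mathcal G)\le2e^{-v^2/(4\alpha)}$. Taking $\nu$ to be the left-hand side of (R3),
\[
\E_{\rm data}[\nu\mathbf 1_{\mathcal G}]\le4\int_{\gamma/4}^\infty e^{-v^2/(4\alpha)}dv\le4\sqrt{\pi\alpha}\,e^{-\gamma^2/(64\alpha)}\le e^{-\gamma^2/(64\alpha)}.
\]

\emph{Property (R4).} Call $Q$ its left-hand side. We bound $Q$ in two ways, one for each term in \eqref{eq:theta}.

First, $UU^\top\preceq(1+\gamma)NI$ and $g\succ0$, so $Q\le(1+\gamma)N^{-1}\sum_i\sum_{a,b}g_{ab}v_i^av_i^b$. Fix $i$, and let $j_a$ be the number of $b$ with $x_i^b\ne x_i^a$, so that $k_i^a=1-\Lambda+2\lambda j_a$. Pairs of modules that agree contribute negatively to the sum. For the other pairs we use $2p_i^ap_i^b\le(p_i^a)^2+(p_i^b)^2$, and obtain
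\[
\sum_{a,b}g_{ab}v_i^av_i^b\le\sum_a(1+\lambda j_a)(p_i^a)^2\le\frac1{1-\Lambda}\sum_ak_i^a(p_i^a)^2 .
\]

Second, $Q\le(1+\lambda)\sum_a|U^\top\bm v^a/N|^2$, and
\[
|U^\top\bm v^a/N|^2\le\Bigl\|\frac{U^\top D^{-1}U}N\Bigr\|_\op\frac{(\bm v^a)^\top D\bm v^a}N\le(1+\gamma)^2(\|\Sigma\|_\op+\gamma)\,\frac1N\sum_ik_i^a(p_i^a)^2 .
\]
The better of the two bounds gives the stated $\Theta$. For $\gamma\le c$ it is at most $(1+\theta)/2=1-4\tau$.
\end{proof}

The next inequality lets the gain of the perceptron term absorb the interference, one site at a time.

\begin{lemma}\label{lem:scalar}
Let $u_0>0$ and $q\in[0,1/2]$. For every $u\in\mathbb R$,
\[
p(u)(u-u_0)+(1-\tau)u_0\,p(u)^2-qu\le-\tau\ell(u)+\frac{e^{-2\beta u_0}}{e\beta}+\frac q{2e\beta}.
\]
\end{lemma}

\begin{proof}
Write $p=p(u)$, and recall that $ve^{-bv}\le1/(eb)$ for $b>0$.

If $u\le0$, then $1-p\le e^{-2\beta|u|}$, so $q|u|\le p|u|/2+q/(2e\beta)$. The first two terms add up to at most $-p|u|-\tau u_0p$. The total is at most $-\tau p(u_0+|u|)+q/(2e\beta)$, as required. For $u>0$ we may drop the term $-qu$.

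If $0<u\le u_0/2$, then $u_0p\le u_0/2\le u_0-u$, and the first two terms are at most $-\tau\ell(u)$.

If $u_0/2<u\le u_0$, the convexity of $p$ on $[0,u_0]$ gives $u_0p\le(u_0-u)+u_0p(u_0)$. The first two terms are then at most $-\tau\ell(u)+u_0p(u)p(u_0)$, and $u_0p(u)p(u_0)\le u_0e^{-3\beta u_0}\le e^{-2\beta u_0}/(e\beta)$.

If $u>u_0$, then $\ell(u)=0$, and each of the first two terms is at most $e^{-2\beta u_0}/(2e\beta)$.
\end{proof}

\begin{lemma}[Drift inequality]\label{lem:drift}
Let $U$ be a $(\gamma,\nu)$-reference, with $\gamma\le\tau(1-\Lambda)/4$. Let $\alpha,\kappa\le\gamma/4$ and $\beta\ge1$. For every $W$, the weights $W^+$ after one step satisfy
\begin{equation}\label{eq:drift}
\frac K{2\kappa}\Bigl(\E\|W^+-U\|_2^2-\|W-U\|_2^2\Bigr)\le-\tau\bigl(\Elab(W)+2\mathcal L(W)\bigr)+\Phi,
\end{equation}
where $\Phi:=\beta^{-1}e^{-2\beta u_0}+5\bar q+4\nu+\kappa\alpha$.
\end{lemma}

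\begin{proof}
The left-hand side of \eqref{eq:drift} equals $A_1+A_2$, with
\[
A_1=\frac1{NL}\sum_a\E\,\mathrm{tr}\bigl[(W^a-U)^\top\Delta^a\bigr],\qquad A_2=\frac\kappa{2NL}\sum_a\E\,\mathrm{tr}\bigl[(\Delta^a)^\top\Delta^a\bigr].
\]

\medskip\noindent\textbf{Step 1: the first-order term.}
The hidden noise in \eqref{eq:split} is centred and does not contribute. Given the tuple, $s_i^a-\sigma_i^a$ has mean $2x_i^a(p_i^a-q_i^a)$. The perceptron term therefore contributes $2\langle(p-q)(u-\tilde u)\rangle$, where $\tilde u_i^a:=x_i^a(U\bm y^a)_i$.

Put $\bm d^a:=U^\top(\bm x^a-\bm\sigma^a)/(2N)$. By (R1), $(W^a-U)^\top\bm\sigma^a/N=2\bm d^a-\bm\psi^a$. The least-mean-squares term thus contributes $L^{-1}$ times the mean of
\[
2(\bm d,\bm\psi)_g-\|\bm\psi\|_g^2\le-2\tau\|\bm\psi\|_g^2+\frac{\|\bm d\|_g^2}{1-2\tau}.
\]
Given the tuple, the variables $(x_i^a-\sigma_i^a)/2$ are independent, with means $p_i^ax_i^a$ and variances at most $p_i^a$. We bound the mean of $\bm d$ by (R4), and its variance by (R2) together with $g_{aa}=1$. This gives
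\[
L^{-1}\E\|\bm d\|_g^2\le\bigl\langle2(1-4\tau)kp^2+4\alpha p\bigr\rangle .
\]
Since $1-4\tau\le(1-2\tau)^2$ and $1-2\tau\ge1/2$,
\[
A_1\le-2\tau\Elab+2\bigl\langle(p-q)(u-\tilde u)+(1-2\tau)kp^2+4\alpha p\bigr\rangle .
\]

\medskip\noindent\textbf{Step 2: the second-order term.}
We have $|\bm y^a|^2\le2$ and $\sum_a|(g\bm\psi)^a|^2\le2\|\bm\psi\|_g^2$. Given the tuple, $(s_i^a-\sigma_i^a)^2$ has mean at most $4(p_i^a+q_i^a)$. The noise is centred and independent of the rest, with $\E|\bm\zeta^a|^2=K/\beta$. Hence
\[
A_2\le\frac\kappa2\Bigl[16\langle p+q\rangle+4\Elab+\frac\alpha\beta\Bigr].
\]
As $2\kappa\le\tau$, it follows that $A_1+A_2\le-\tau\Elab+\kappa\alpha+2\langle F\rangle$, where
\[
F:=(p-q)(u-\tilde u)+(1-2\tau)kp^2+4\alpha p+4\kappa(p+q).
\]

\medskip\noindent\textbf{Step 3: the site estimate.}
Let $n_i^a:=\sum_b|g_{ab}|\,(|U_{i\mu_b}-X_{i\mu_b}|-\gamma)_+$. Then $|\tilde u-k|\le2\gamma+n$, and $\langle n\rangle\le2\nu$ by (R3). Using $|p-q|\le\min(1,p+q)$ and $\alpha,\kappa\le\gamma/4$, and writing $k':=k-4\gamma\ge u_0$, we find
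\[
F\le p(u-k')+(1-2\tau)kp^2-qu+(k+3\gamma)q+n .
\]
Since $\tau k\ge4\gamma$, we have $(1-2\tau)k\le(1-\tau)k'$. Since $(1-\tau)p\le1$, replacing $k'$ by $u_0$ can only increase $p(u-k')+(1-\tau)k'p^2$. Lemma~\ref{lem:scalar} applies because $q\le1/2$, and $k+3\gamma+1/(2e\beta)\le5/2$. Therefore
\[
F\le-\tau\ell(u)+\frac{e^{-2\beta u_0}}{2\beta}+\frac52q+n .
\]
Averaging proves \eqref{eq:drift}.
\end{proof}

It remains to pass from the errors to the weights. At site $i$, the labels fall into two groups according to the sign of $X_{i\mu}$. Put $\omega:=(1-\Lambda)/16$, call a group \emph{small} if it has fewer than $\omega K$ labels, and let $\phi$ be the fraction of sites having a small group. Hoeffding's inequality gives $\E_{\rm data}\,\phi\le2e^{-K/4}$.

\begin{lemma}\label{lem:weights}
For every $W$,
\begin{equation}\label{eq:coercive}
(1-\Lambda)\|W\|_1\le\langle|h|\rangle\le1+\sqrt{\Elab}+\beta^{-1}.
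\end{equation}
If $K\ge32L/(1-\Lambda)$ and $\|G-I\|_\op\le\gamma\le(1-\Lambda)/8$, then
\begin{equation}\label{eq:weights}
\|W-X\|_1\le C\Bigl[\beta^{-1}+\gamma+\phi+e^{2\beta u_0}(\Elab+2\mathcal L)\Bigr].
\end{equation}
For $\lambda=0$, neither the condition on $K$ nor the term $\phi$ is needed.
\end{lemma}

\begin{proof}
The first inequality in \eqref{eq:coercive} follows by averaging $|h_i^a|\ge|w_i^{\mu_a,a}|-\lambda\sum_{b\ne a}|w_i^{\mu_b,a}|$. For the second, use $|h|\le h\tanh(\beta h)+\beta^{-1}$ and $\|\bm e\|_g^2=L$, together with
\[
\langle h\tanh\beta h\rangle=L^{-1}\E(\bm e,\bm m)_g=1-L^{-1}\E(\bm e,\bm\psi)_g\le1+\sqrt{\Elab}.
\]

Now fix $i$ and $a$, and put $f_\mu:=X_{i\mu}w_i^{\mu,a}-1$, so that $|f_\mu|=|w_i^{\mu,a}-X_{i\mu}|$. Then
\begin{equation}\label{eq:f}
u-k=f_{\mu_a}-\lambda\sum_{b\ne a}x_i^ax_i^bf_{\mu_b}.
\end{equation}
Let $S$ and $S_-$ be the averages over $\mu$ of $|f_\mu|$ and of the negative part $f_\mu^-$. Let $J$ and $H$ be the averages over the tuple of $u-k$ and of $(1-\Lambda-u)_+$. By \eqref{eq:f},
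\[
J=\frac1K\sum_\mu\pi_\mu f_\mu,\qquad\pi_\mu=1-\frac\Lambda{K-1}\sum_{\mu'\ne\mu}X_{i\mu}X_{i\mu'}\in[1-\Lambda,2],
\]
and consequently
\begin{equation}\label{eq:J}
J\ge(1-\Lambda)S-4S_- .
\end{equation}
We bound $S_-$ one group at a time.

\emph{A group $A$ that is not small.} If all $L$ labels lie in $A$, then $k=1-\Lambda$, and \eqref{eq:f} gives
\[
f_{\mu_a}^-\le(1-\Lambda-u)_++\lambda\sum_{b\ne a}f_{\mu_b}^- .
\]
Conditionally on this event each label is uniform on $A$. Since $|A|\ge\omega K\ge2L$, the event has probability at least $(|A|/K)(\omega/2)^{L-1}$. Averaging over it and moving the last sum to the left,
\[
\frac1K\sum_{\mu\in A}f_\mu^-\le\frac{(2/\omega)^{L-1}}{1-\Lambda}\,H .
\]

\emph{A small group $A$.} For every tuple, \eqref{eq:f} gives $f_{\mu_a}^-\le2+(1-\Lambda-u)_++\lambda\sum_{b\ne a}|f_{\mu_b}|$. Given $\mu_a$, the mean of $|f_{\mu_b}|$ is at most $SK/(K-1)\le2S$. Multiplying by $\mathbf 1_{\mu_a\in A}$ and averaging,
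\[
\frac1K\sum_{\mu\in A}f_\mu^-\le1+H+2\omega S .
\]

At most one group is small. We insert these bounds in \eqref{eq:J}, use $8\omega=(1-\Lambda)/2$, and average over $i$ and $a$:
\begin{equation}\label{eq:almost}
\frac{1-\Lambda}2\|W-X\|_1\le\langle u\rangle-\langle k\rangle+C\bigl\langle(1-\Lambda-u)_+\bigr\rangle+4\phi .
\end{equation}
If $\lambda=0$, then $J=S-2S_-$ and $S_-=H$, so \eqref{eq:almost} holds for every $K$ and without $\phi$.

We now bound the terms on the right. We have $\langle k\rangle=1-\Lambda\bar G$, where the mean off-diagonal entry $\bar G$ of $G$ satisfies $|\bar G|\le\|G-I\|_\op\le\gamma$. By \eqref{eq:coercive}, $\langle u\rangle\le1+2\beta^{-1}+\beta\Elab$, and $\beta\le e^{2\beta u_0}/(1-\Lambda)$ because $2u_0\ge1-\Lambda$. Finally $p(u)\ge e^{-2\beta u_0}/2$ for $u\le u_0$, so $(1-\Lambda-u)_+\le4\gamma+2e^{2\beta u_0}\ell(u)$. Substituting in \eqref{eq:almost} proves \eqref{eq:weights}.
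\end{proof}

\subsection*{Proofs of the theorems and of the corollaries}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $c$ and $C$ so that the conditions on $\gamma$ and $\alpha$ in Lemmas~\ref{lem:ref}, \ref{lem:drift} and \ref{lem:weights} hold. By Markov's inequality, with probability at least $1-\delta-Ce^{-c\gamma^2N}$ the event $\mathcal G$ occurs and
\[
\nu\le2\delta^{-1}e^{-\gamma^2/(64\alpha)},\qquad\phi\le4\delta^{-1}e^{-K/4}.
\]
This event depends on neither $W_0$ nor $\kappa$. On it, $\Phi\le\beta^{-1}e^{-2\beta u_0}+C\mathcal F$, and $\|W_0-U\|_2^2\le8(1+\|W_0\|_2^2)$ by (R2).

By \eqref{eq:drift} and induction, every $\E\|W_t-U\|_2^2$ is finite. Summing \eqref{eq:drift} along the chain, the left-hand side telescopes, and
\begin{equation}\label{eq:regret}
\frac1T\sum_{t<T}\E\bigl[\Elab(W_t)+2\mathcal L(W_t)\bigr]\le C\Bigl[\mathcal T+\frac{e^{-2\beta u_0}}\beta+\mathcal F\Bigr].
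\end{equation}
Distinguishing the cases $u\le u_0-\gamma$ and $u>u_0-\gamma$, we get $\gamma p(u)\le\ell(u)+e^{-2\beta(u_0-\gamma)}$. With \eqref{eq:regret}, this gives \eqref{eq:fast}. Inserting \eqref{eq:regret} in the time average of \eqref{eq:weights} gives \eqref{eq:slow}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:limit}]
Let $c,C$ be the constants of Theorem~\ref{thm:main}, and fix $C_0\ge C$ with $cC_0^2\ge3$. Take
\[
\gamma=\max\{C_0\sqrt{\alpha\beta},\ \beta^{-1}\},\qquad\delta=e^{-\beta/2}+e^{-K/8}.
\]
These are admissible for $\beta$ and $K$ large and $\alpha\beta$ small, and $\kappa\le e^{-3\beta}\le\gamma/4$. Both $e^{-c\gamma^2/\alpha}$ and $e^{-c\gamma^2N}$ are at most $e^{-3\beta}$. By Lemma~\ref{lem:data} and Markov's inequality, $\bar q\le e^{-5\beta/2}$ except with probability $2e^{-\beta/2}$. Then $e^{2\beta}(\mathcal T+\mathcal F)\le4e^{-\beta/2}\le4/\beta$. The claim follows from \eqref{eq:slow} and the convexity of the norm.
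\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fixed}]
The term $A_1$ in the proof of Lemma~\ref{lem:drift} does not depend on $\kappa$, and $A_2\ge0$. Letting $\kappa\to0$ in \eqref{eq:drift}, we obtain
\[
A_1(W)\le-\tau(\Elab+2\mathcal L)+\Phi_0,\qquad\Phi_0:=\Phi-\kappa\alpha .
\]
At a zero of $\E[\Delta]$ we have $A_1=0$, so $\Elab+2\mathcal L\le\Phi_0/\tau$. This replaces \eqref{eq:regret} in the proof of Theorem~\ref{thm:main}.

By \eqref{eq:coercive}, $\Elab(W)\to\infty$ as $\|W\|_2\to\infty$. Hence $A_1<0$ on a large sphere centred at $U$, that is, the continuous field $\E[\Delta]$ points inwards there. It has a zero by Brouwer's theorem, which was used in a similar way for regularised CD in \cite{sutskever}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The idea is to build a second reference, at a distance from $X$, and to start the chain there. Split the sites into two halves $X_{(+)}$ and $X_{(-)}$. Apply Lemma~\ref{lem:ref} to each half with $\gamma/8$ in place of $\gamma$, adjusting $c$ and $C$, and call the resulting references $U_{(\pm)}$. Let $U'$ be the matrix whose two blocks of rows are $(1\pm\gamma)U_{(\pm)}$.

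We check that $U'$ is a $(2\gamma,\nu')$-reference. Property (R1) holds because $(1+\gamma)/2+(1-\gamma)/2=1$. Property (R2) holds because the rows have norm at most $(1+\gamma)^2\sqrt K$. Entrywise,
\[
U'-X=\pm\gamma X+(1\pm\gamma)(U_{(\pm)}-X_{(\pm)}),
\]
so (R3) holds with $\nu'=\nu_{(+)}+\nu_{(-)}$. By Markov's inequality, $\nu'\le2\delta^{-1}e^{-c\gamma^2/\alpha}$ with the stated probability. By the convexity of $\|\cdot\|_g^2$, (R4) holds with $\Theta=(1+\gamma)^4(\theta+\gamma)$, which is at most $1-4\tau$ for $\gamma\le c$.

Every row of $U_{(\pm)}-X_{(\pm)}$ has norm at most $\sqrt K\gamma/8$, so its mean absolute entry is at most $\gamma/8$. The last display then gives $\|U'-X\|_1\ge3\gamma/4$.

Take $W_0=U'$, and sum \eqref{eq:drift} with reference $U'$ and with $2\gamma$ in place of $\gamma$. This yields
\[
\bigl(\E\|W_t-U'\|_1\bigr)^2\le\E\|W_t-U'\|_2^2\le C\,\frac{\kappa t}K\Bigl[e^{-2\beta(1-\Lambda-8\gamma)}+\mathcal F\Bigr].
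\]
In the stated range of $t$ the right-hand side is at most $\gamma^2/16$. The triangle inequality gives $\E\|W_t-X\|_1\ge\gamma/2$.
\end{proof}

\end{document}
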